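\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}

\title{Removable singularities of Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, on a symmetric space of rank $r\ge2$, the singular set of a $K$-finite, $Z(\g)$-finite function is either empty or has positive $(2r-2)$-dimensional Hausdorff measure. Nothing is assumed about the growth of the function or the regularity of the set. More precisely, we read off an integer $m\ge 2r-2$ from the Harish-Chandra module generated by the function, and prove that closed sets of $m$-dimensional measure zero are removable. For holomorphic functions this is Shiffman's theorem. The exponent $m$ is attained by higher Green functions and by Green functions of special cycles for orthogonal groups, and a singular submanifold of dimension $m$ is always minimal. We also determine which symmetric cycles can carry singularities.
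\end{abstract}

\maketitle

\section{Introduction and statement of results}

An automorphic form on a semisimple group $G$ is usually required to be smooth everywhere. Many useful functions appear once singularities are allowed in the interior of the symmetric space $X=G/K$. On the upper half-plane $\H$ one obtains meromorphic modular forms and polar harmonic Maass forms, whose singularities are isolated. In higher rank there are the higher Green functions of Gross and Zagier \cite{GZ}, the theta lifts of Borcherds \cite{Bo} and of Bruinier and Funke \cite{BF}, and the Green functions of Bruinier \cite{Br} and of Oda and Tsuzuki \cite{OT}. All of these are singular along rather large cycles. This paper concerns the question of how small the singular set can be.

For holomorphic forms the answer is classical. By a theorem of Shiffman \cite{Sh}, a holomorphic function on a complex manifold of real dimension $n$ extends across any closed set $E$ whose Hausdorff measure $\mathcal H^{n-2}(E)$ vanishes. For a single Laplace equation not even a point is removable, and the theorems of Harvey and Polking \cite{HP} accordingly involve a growth condition. Maass forms in higher rank satisfy an overdetermined system and lie between these extremes. Extension theorems without growth conditions are known for overdetermined systems when $E$ has a special shape. Ehrenpreis \cite{Eh} and Palamodov \cite{Pa} treat compact or convex sets for equations with constant coefficients, and Kashiwara and Kawai \cite{KK,Ka} treat non-characteristic analytic submanifolds. As far as we know, the analogue of Shiffman's theorem for Maass forms has remained open. His proof restricts the function to complex discs, and nothing of this kind is available here.

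Let $f$ be a $K$-finite, $Z(\g)$-finite function defined over the complement of a closed set $E$ in an open subset of $X$. It generates a Harish-Chandra module $M(f)$. The associated variety $\V(f)$ of this module is a cone of nilpotent elements in the complexified tangent space $\p$ of $X$. Writing $\p^Z$ for the centralizer of $Z$ in $\p$, we put
\begin{equation}\label{def-m}
m(f):=\min_{Z\in\V(f)}\Big(\dim\p^Z+\dim\big(\p^Z\cap(\p^Z)^\perp\big)\Big)-2.
\end{equation}
If $X$ has rank $r$ and dimension $n$, then $2r-2\le m(f)\le n-2$, cf.\ Proposition~\ref{bounds}. Assume that $m=m(f)\geq1$, which is automatic for $r\ge2$.

Our first result, Theorem~\ref{lewy}, is a local extension theorem. It says that $f$ extends into a domain from the outside at any boundary point where the sum of the $m$ smallest principal curvatures is positive. From it we deduce the main result, Theorem~\ref{main}:
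$$
\text{\it if $\mathcal H^{m}(E)=0$, then $f$ extends analytically across $E$.}
$$
In fact, a ball of radius $R\le1$ about a singular point meets $E$ in a set of $\mathcal H^m$-measure at least $cR^m$, where $c>0$ depends only on $X$. Moreover, if the singular set is a $C^2$ submanifold of dimension $m$, then it is a minimal submanifold, cf.\ Corollary~\ref{minimal}. This is a counterpart of the theorem of Hartogs \cite{Ha} on the analyticity of singular sets.

Section~\ref{examples} computes the exponent in several cases. For holomorphic forms $m=n-2$, so that we recover Shiffman's theorem, and for forms generating a quaternionic discrete series $m=n-4$. The higher Green functions on $\H\times\H$ are singular along Hecke correspondences, which have dimension $2=2r-2$, and there are similar examples in every rank. For $G=\SO_0(p,q)$ with $2\le p\le q$, the Green functions of the special cycles of codimension $q$ have $m=(p-1)q$. This is exactly the dimension of those cycles, so that no solution of the same equations can have a singular set of smaller dimension.

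The main difficulty is that $\V(f)$, which is the characteristic variety of the system, is singular. We get around this by working with the radius of convergence of the Taylor series of $f$, as Hartogs did. Its negative logarithm gives a plurisubharmonic function on an open subset of $G_\C$, and we show that the gradient of this function lies in $\V(f)$ in the viscosity sense. After a regularization, the derivative of the gradient is almost everywhere tangent to a $K_\C$-orbit, whether or not this orbit consists of smooth points of $\V(f)$. This yields a maximum principle, cf.\ Proposition~\ref{maximum}.

\begin{remark}
We do not claim that $m(f)$ is optimal for every module. For the principal series of $\SL_3(\R)$ one has $m=2$, whereas the smallest singular set that we know has dimension $3$.
\end{remark}

Finally, a cycle may be removable even though its dimension exceeds $m$. In Section~\ref{cycles} we use the theorem of Kashiwara and Kawai to decide this for all cycles attached to symmetric subgroups. In particular, for $q\geq2$, no Maass form on $\SO_0(p,q)$ is singular exactly along special cycles of genus two or more.

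\section{Maass forms on open sets}

Let $G$ be a connected non-compact semisimple Lie group, contained in a complexification $G_\C$, and let $K$ be a maximal compact subgroup. We write $\g_0=\kk_0\oplus\p_0$ for the Cartan decomposition, $\g=\kk\oplus\p$ for its complexification, and $W\mapsto\overline W$ for conjugation with respect to $\g_0$. The Killing form $\langle\ ,\ \rangle$ is complex bilinear on $\g$. It identifies $\g$ with $\g^*$ and gives $X=G/K$ a metric of non-positive curvature, with distance $d$. We also fix a Hermitian norm $|\cdot|$ on $\g$. Let $n$ and $r$ be the dimension and the rank of $X$, and let $\pi:G\to X$ be the projection. For a symmetric bilinear form $Q$ on a Euclidean space and a subspace $S$, we denote by $\tr_SQ$ the trace of the restriction of $Q$ to $S$.

For an open set $\Omega\subset X$, put $\widetilde\Omega:=\pi^{-1}(\Omega)$. By a {\it Maass form on $\Omega$} we mean a smooth function $f:\widetilde\Omega\to\C$ such that
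\begin{enumerate}
\item the right translates of $f$ by $K$ span a finite-dimensional space, and
\item $f$ is annihilated by an ideal of finite codimension in the center $Z(\g)$ of the enveloping algebra $U(\g)$.
\end{enumerate}
Here $U(\g)$ acts by left invariant differential operators. We denote the space of these functions by $\A(\Omega)$. Since our results are local, we do not require invariance under a lattice. Every $f\in\A(\Omega)$ satisfies an elliptic equation with analytic coefficients and is therefore real analytic.

We say that $f\in\A(\Omega)$ {\it extends across} a point $x\in\overline\Omega$ if, for some ball $B$ about $x$, there is an element of $\A(B)$ which agrees with $f$ over $B\cap\Omega$. This can be checked at a single point of the fiber.

\begin{lemma}\label{fiber}
Let $f\in\A(\Omega)$ and $\pi(g_0)\in\overline\Omega$. Suppose that there is an analytic function on a neighborhood $N$ of $g_0$ which agrees with $f$ on $N\cap\widetilde\Omega$. Then $f$ extends across $\pi(g_0)$, and the extension is annihilated by every element of $U(\g)$ that annihilates $f$.
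\end{lemma}

\begin{proof}
Since $K$ is connected, the span of the $K$-translates of $f$ is $U(\kk)f$. A basis of this space gives a row vector $\mathbf f$ with $\mathbf f(gk)=\mathbf f(g)\tau(k)$ for a representation $\tau$ of $K$, and $\mathbf f$ continues analytically to $N$. Choose an analytic section $\sigma:B\to N$ of $\pi$ over a small ball about $\pi(g_0)$, and extend $\mathbf f$ by the formula $\mathbf f(\sigma(x)k)=\mathbf f(\sigma(x))\tau(k)$. The differential equations persist because $\widetilde B$ is connected.
\end{proof}

\section{The exponent defined by $f$}

Let $0\ne f\in\A(\Omega)$, and let $I\subset U(\g)$ be the left ideal annihilating $f$. The $(\g,K)$-module generated by $f$ is $M(f)=U(\g)/I$. Its associated variety $\V(f)\subset\g$ is the set of common zeros of the principal symbols of the elements of $I$. It is a closed $K_\C$-stable cone contained in the set $\mathcal N$ of nilpotent elements of $\p$, cf.\ \cite{Vo}. By \cite{KR}, it is therefore a finite union of $K_\C$-orbits.

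For $Z\in\p$, the tangent space to the orbit of $Z$ is $[\kk,Z]$. Its orthogonal complement in $\p$ is
$$\p^Z=\{W\in\p:[W,Z]=0\}.$$
For a complex subspace $L\subset\p$, put
$$w(L):=\dim L+\dim(L\cap L^\perp)=2\dim L-\operatorname{rank}\langle\ ,\ \rangle|_L.$$
Thus $m(f)+2$ is the minimum of $w(\p^Z)$ over $Z\in\V(f)$.

\begin{lemma}\label{w}
\begin{enumerate}
\item[(i)] If $L'\subset L$ has codimension $k$, then $w(L)-2k\le w(L')\le w(L)$.
\item[(ii)] If $L_j\to L$ in a Grassmannian, then $w(L)\ge\limsup w(L_j)$.
\item[(iii)] If $Z_j\to Z$ in $\p$, then $w(\p^Z)\ge\limsup w(\p^{Z_j})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction to $L'$ lowers the rank of the form by a number between $0$ and $2k$, which gives (i). The rank cannot increase in a limit, which gives (ii). Any limit of the spaces $\p^{Z_j}$ along a subsequence lies in $\p^Z$, so that (iii) follows from (i) and (ii).
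\end{proof}

\begin{proposition}\label{bounds}
We have $2r-2\le m(f)\le n-2$.
\end{proposition}

\begin{proof}
The upper bound holds because $w(L)\le w(\p)=n$. For the lower bound, let $P_1,\dots,P_r$ be homogeneous generators of the $K$-invariant polynomials on $\p$. Their degrees are at least $2$. Kostant and Rallis \cite{KR} show that the elements $Z$ with $\dim\p^Z=r$ are dense in $\mathcal N$, and that the gradients $\nabla P_i(Z)$ are linearly independent at these elements. The gradients are orthogonal to the orbit of $Z$, and so they span $\p^Z$. Each $\langle\nabla P_i,\nabla P_j\rangle$ is an invariant homogeneous polynomial of positive degree and thus vanishes on $\mathcal N$. Hence $\p^Z$ is isotropic and $w(\p^Z)=2r$. Now apply Lemma~\ref{w}(iii).
\end{proof}

The next lemma explains how $w$ is related to real dimension. We extend bilinear forms on $\p_0$ complex bilinearly to $\p$.

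\begin{lemma}\label{linear}
Let $Q$ be a real symmetric bilinear form on $\p_0$, let $T\subset\p_0$ be a hyperplane, and let $m\ge1$ be an integer. Suppose that $Q(W,\overline W)\ge0$ for all $W$ in a subspace $L\subset\p$ with $w(L)\ge m+2$. Then $\tr_SQ\ge0$ for some subspace $S\subset T$ of dimension $m$.
\end{lemma}

\begin{proof}
The space $L'=L\cap T_\C$ satisfies $w(L')\ge m$. By Takagi's normal form for complex symmetric matrices, it has a basis $W_j=A_j+iA_j'$, with $A_j,A_j'\in T$, such that
$$\langle W_i,\overline{W_j}\rangle=\delta_{ij},\qquad \langle W_i,W_j\rangle=s_j\delta_{ij},\qquad s_j\ge0.$$
These relations say that all the vectors $A_j,A_j'$ are mutually orthogonal, with squared lengths $\frac12(1+s_j)$ and $\frac12(1-s_j)$. In particular $s_j\le1$. The number of non-zero $s_j$ is the rank of the form on $L'$, and so
$$\sum_j\frac2{1+s_j}\ge w(L')\ge m,\qquad \sum_j\frac2{1+s_j}\big(Q(A_j,A_j)+Q(A_j',A_j')\big)\ge0.$$
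Normalizing the non-zero vectors among the $A_j,A_j'$, we obtain orthonormal vectors $e_i\in T$ and weights $t_i\in[0,1]$ with $\sum t_i\ge m$ and $\sum t_iQ(e_i,e_i)\ge0$. After scaling the weights down, we may assume that $\sum t_i=m$. Then $(t_i)$ is a convex combination of vectors with $m$ entries equal to $1$ and the others equal to $0$. One of these gives $S$.
\end{proof}

\section{A maximum principle}

We keep $0\neq f\in\A(\Omega)$ fixed in this section. It extends holomorphically to an open neighborhood $\mathcal U$ of $\widetilde\Omega$ in $G_\C$. We may assume that every component of $\mathcal U$ meets $\widetilde\Omega$, so that $I$ annihilates $f$ on $\mathcal U$. For $z\in\mathcal U$ and small $\xi\in\g$, write
\begin{equation}\label{taylor}
f(\exp(\xi)z)=\sum_{k\ge0}f_k(z,\xi),
\end{equation}
with $f_k$ homogeneous of degree $k$ in $\xi$. Each function $f_k(\cdot,\xi)$ is obtained from $f$ by a right invariant differential operator. It is therefore holomorphic on $\mathcal U$ and annihilated by $I$. For $k\ge1$ put
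$$u_k(z):=\frac1k\log\max_{|\xi|=1}|f_k(z,\xi)|,\qquad u(z):=\max\Big(0,\ \limsup_{k\to\infty,\ z'\to z}u_k(z')\Big).$$
By Cauchy's estimates, the $u_k$ are locally uniformly bounded above. The function $u$ is the decreasing limit, as $N\to\infty$, of the upper semicontinuous regularizations of $\sup_{k\ge N}\max(0,u_k)$. Hence $u$ is plurisubharmonic and locally bounded. By construction, the series \eqref{taylor} converges for $|\xi|<e^{-u(z)}$.

For $V\in\g$, define left invariant vector fields on $G_\C$ by
$$R_V\Phi(z):=\frac d{dt}\Phi(z\exp(tV))\Big|_{t=0},\qquad \partial_V:=\tfrac12(R_V-iR_{iV}),\qquad\bar\partial_V:=\tfrac12(R_V+iR_{iV}),$$
where $t$ is real. Then $\partial_V$ is complex linear in $V$, $\bar\partial_V$ is conjugate linear in $V$, and $[\partial_V,\partial_{V'}]=\partial_{[V,V']}$. If a real function $\Phi$ is differentiable at $z$, we define its gradient $\zeta_\Phi(z)\in\g$ by $\langle\zeta_\Phi(z),V\rangle=\partial_V\Phi(z)$.

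We call an upper semicontinuous function $v$ {\it characteristic} if $\zeta_\Phi(z)\in\V(f)$ whenever $\Phi$ is a real $C^2$ function and $v-\Phi$ has a local maximum at $z$. This property is preserved by left translations.

\begin{lemma}\label{char}
The function $u$ is characteristic.
\end{lemma}

\begin{proof}
Let $u-\Phi$ have a local maximum at $z_0$, and put $\zeta=\zeta_\Phi(z_0)$. If $u(z_0)=0$, then $\Phi$ has a local minimum at $z_0$ because $u\ge0$, and so $\zeta=0\in\V(f)$.

Suppose that $u(z_0)>0$. Adding a squared distance to $\Phi$, we may assume that $z_0$ is the only maximum point of $u-\Phi$ on a compact neighborhood $N$. Choose $k_j\to\infty$ and $z_j'\to z_0$ with $u_{k_j}(z_j')\to u(z_0)$, and let $z_j$ maximize $u_{k_j}-\Phi$ on $N$. Every limit point $z$ of the $z_j$ satisfies $(u-\Phi)(z)\ge(u-\Phi)(z_0)$, and so $z_j\to z_0$. Choose a unit vector $\xi_j$ attaining the maximum in the definition of $u_{k_j}(z_j)$, and put $F_j=f_{k_j}(\cdot,\xi_j)$. For large $j$ we have $F_j(z_j)\ne0$ and
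$$|F_j(z)|\le|F_j(z_j)|\,e^{k_j(\Phi(z)-\Phi(z_j))}\qquad(z\in N).$$
The holomorphic functions
$$\Theta_j(V):=\frac{F_j(z_j\exp(V/k_j))}{F_j(z_j)}$$
therefore satisfy $\Theta_j(0)=1$ and $|\Theta_j(V)|\le\exp(2\operatorname{Re}\langle\zeta,V\rangle+o(1))$, uniformly on compact subsets of $\g$. By the theorems of Montel and Liouville, they converge locally uniformly to $e^{2\langle\zeta,V\rangle}$.

Let $D\in I$ have degree $l$. It is the symmetrization of an element $\sum_{i\le l}D_i$ of the symmetric algebra of $\g$, with $D_i$ homogeneous of degree $i$. Viewing $D_i$ as a differential operator with constant coefficients on $\g$, we can write the equation $DF_j(z_j)=0$ as $\sum_i k_j^{\,i}(D_i\Theta_j)(0)=0$. Dividing by $k_j^{\,l}$ and passing to the limit, we find that the principal symbol $D_l$ vanishes at $2\zeta$. Hence $\zeta\in\V(f)$.
\end{proof}

\begin{remark}
Lemma~\ref{char} is a relative of Zerner's theorem \cite{Ze} on continuation across non-characteristic boundaries. The passage to the limit through maximum points is the method of Barles and Perthame \cite{BP}.
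\end{remark}

A function is {\it semiconvex} if, in local coordinates, it is the sum of a convex function and a smooth function. We need two standard facts about such a function $v$. First, by Alexandrov's theorem, $v$ has a second order Taylor expansion at almost every point, and at almost every point its gradient, taken on the set where it exists, is differentiable with the corresponding derivative; see \cite{Ro}. Second derivatives of $v$ are always understood in this sense. Secondly, suppose that $v$ has a local maximum at $z$. Then, for every $\e>0$, the points within $\e$ of $z$ at which the gradient has norm at most $\e$ and the Hessian has all eigenvalues at most $\e$ form a set of positive measure. This follows from Jensen's lemma \cite[Lemma A.3]{CIL}, after subtracting the fourth power of the distance to $z$.

\begin{lemma}\label{ae}
Let $v$ be semiconvex, plurisubharmonic, and characteristic on an open subset of $G_\C$. Then, for almost every $z$, the element $Z=\zeta_v(z)$ lies in $\V(f)$, and
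$$\big(R_A^2+R_{A'}^2\big)v(z)\ge0\qquad\text{for all $A,A'\in\p_0$ with $A+iA'\in\p^Z$.}$$
\end{lemma}

\begin{proof}
At a point where $v$ has a second order expansion, it is touched from above by a $C^2$ function. Hence $\zeta_v(z)\in\V(f)$ almost everywhere. Since $\V(f)$ consists of finitely many orbits, almost every $z$ is a Lebesgue density point of $\zeta_v^{-1}(\mathcal O)$, where $\mathcal O$ is the orbit of $Z=\zeta_v(z)$. Fix such a point at which the conclusions of Alexandrov's theorem also hold.

The set $\zeta_v^{-1}(\mathcal O)$ approaches $z$ from every direction, and $\mathcal O$ is a locally closed submanifold of $\g$. The derivative of $\zeta_v$ at $z$ therefore takes values in the tangent space $[\kk,Z]$. If $W=A+iA'\in\p^Z$, then $W$ is orthogonal to this space, and so the function $\partial_Wv=\langle\zeta_v,W\rangle$ has derivative zero at $z$. That is,
\begin{equation}\label{kernel}
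\partial_V\partial_Wv(z)=\bar\partial_V\partial_Wv(z)=0\qquad(V\in\g).
\end{equation}
Since $[W,\overline W]\in\kk$ is orthogonal to $Z\in\p$, we also have
\begin{equation}\label{kernel2}
\partial_W\partial_{\overline W}v(z)=\partial_{\overline W}\partial_Wv(z)+\langle Z,[W,\overline W]\rangle=0.
\end{equation}
Now $R_A+iR_{A'}=\partial_W+\bar\partial_{\overline W}$, and $v$ is real. Thus
$$\big(R_A^2+R_{A'}^2\big)v=\operatorname{Re}\,\big(\bar\partial_W+\partial_{\overline W}\big)\big(\partial_W+\bar\partial_{\overline W}\big)v.$$
Of the four terms on the right, two vanish at $z$ by \eqref{kernel}, and $\bar\partial_W\bar\partial_{\overline W}v(z)$ is the complex conjugate of \eqref{kernel2}. The remaining term is $\partial_{\overline W}\bar\partial_{\overline W}v(z)$. It is non-negative because $t\mapsto v(z\exp(t\overline W))$ is subharmonic near $0\in\C$.
\end{proof}

We can now return to the real group.

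\begin{proposition}\label{maximum}
Assume that $m=m(f)\ge1$. Let $h$ be a smooth real function near $x\in\Omega$ with $dh(x)\ne0$. Suppose that the restriction of $u-h\circ\pi$ to $\widetilde\Omega$ has a local maximum at a point above $x$. Then $\tr_S\Hess h(x)\ge0$ for some $m$-dimensional subspace $S\subset\ker dh(x)$.
\end{proposition}

\begin{proof}
After a left translation, the maximum is at the identity and $T_xX=\p_0$. Near the identity, write $z=\exp(i\eta)g$ with $\eta\in\g_0$ and $g\in G$. Put $\tilde h(g)=h(\pi(g))+|\log g|^4$. For a small compact neighborhood $N$ of $1$ in $G_\C$, the identity is the only maximum point of $u-\tilde h$ on $N\cap G$.

We regularize $u$ by left translations. For a small fixed $\delta>0$ and for $z$ near $N$, put
$$v_\e(z):=\max_{V\in\g,\ |V|\le\delta}\Big(u(\exp(V)z)-\frac{|V|^2}\e\Big).$$
Since $u$ is locally bounded, the maximum is attained with $|V|^2=O(\e)$. For small $\e$, the function $v_\e$ is thus locally the supremum of the smooth functions $z\mapsto u(z')-|\log(z'z^{-1})|^2/\e$, with $z'$ in a fixed compact set. These have uniformly bounded second derivatives, and so $v_\e$ is semiconvex. Being a continuous supremum of plurisubharmonic functions, it is plurisubharmonic. It is also characteristic. Indeed, if $v_\e-\Phi$ has a local maximum at $z$ and $V$ attains the maximum defining $v_\e(z)$, then $z'\mapsto u(\exp(V)z')-\Phi(z')$ has a local maximum at $z$, and Lemma~\ref{char} applies.

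Put $\Phi_\e(z)=\tilde h(g)+|\eta|^2/\e$, and let $z_\e$ maximize $v_\e-\Phi_\e$ on $N$. The maximum value is at least $u(1)-\tilde h(1)$. Hence the $\eta$-coordinate of $z_\e$ tends to $0$ with $\e$. By upper semicontinuity, every limit point of the $z_\e$ maximizes $u-\tilde h$ on $N\cap G$, and so $z_\e\to1$. In particular, $z_\e$ is an interior point of $N$ for small $\e$.

By Jensen's lemma in a fixed coordinate chart, there are points $z_\e'\to1$ at which the conclusion of Lemma~\ref{ae} holds for $v_\e$, and at which
$$R_A^2(v_\e-\Phi_\e)(z_\e')\le C\e|A|^2\qquad(A\in\p_0),$$
with $C$ independent of $\e$. Right translation by $G$ does not change $\eta$, so that the term $|\eta|^2/\e$ contributes nothing to $R_A^2\Phi_\e$. Since $t\mapsto\pi(\exp(tA))$ is a geodesic, it follows that
$$R_A^2\Phi_\e(z_\e')=\Hess h(x)(A,A)+o(1)|A|^2.$$
With $Z_\e=\zeta_{v_\e}(z_\e')\in\V(f)$, Lemma~\ref{ae} now gives
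$$\Hess h(x)(W,\overline W)\ge-o(1)|W|^2\qquad(W\in\p^{Z_\e}).$$
Along a sequence $\e\to0$, the spaces $\p^{Z_\e}$ have constant dimension and converge to a subspace $L$. We have $w(L)\ge m+2$ by Lemma~\ref{w}(ii), and $\Hess h(x)(W,\overline W)\ge0$ on $L$. Lemma~\ref{linear}, with $T=\ker dh(x)$, completes the proof.
\end{proof}

\section{Extension theorems}

We first treat extension across a hypersurface.

\begin{theorem}\label{lewy}
Let $f\in\A(\Omega)$ with $m=m(f)\ge1$. Let $\phi$ be a real $C^2$ function on a neighborhood of $x_0\in X$ such that $\phi(x_0)=0$, $d\phi(x_0)\ne0$, and $\{\phi>0\}\subset\Omega$. Suppose that
\begin{equation}\label{convex}
\tr_S\Hess\phi(x_0)>0\quad\text{for every $m$-dimensional subspace $S\subset\ker d\phi(x_0)$.}
\end{equation}
Then the restriction of $f$ to $\{\phi>0\}$ extends across $x_0$.
\end{theorem}

\begin{proof}
Let $\psi$ be the second order Taylor polynomial of $\phi$ in normal coordinates at $x_0$, minus $2\e\,d(\cdot,x_0)^2$. If $\e>0$ is small, there is a closed ball $\overline B$ about $x_0$ on which $\psi\le\phi-\e\,d(\cdot,x_0)^2$, and such that $d\psi\ne0$ and \eqref{convex} holds for $\psi$ at every point of $\overline B$. The sets
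$$\partial B\cap\{\psi\ge0\}\qquad\text{and}\qquad\overline B\cap\{\psi\ge t\}\quad(t>0)$$
are then compact subsets of $\Omega$. Let $C_0$ and $\mu(t)$ be the suprema of $u$ on their respective preimages in $G$. We claim that
\begin{equation}\label{claim}
u\le C_0\qquad\text{over } B\cap\{\psi>0\}.
\end{equation}

Suppose that $u(g_1)>C_0$, where $\pi(g_1)\in B$ and $t_1=\psi(\pi(g_1))>0$. The function $\mu$ is finite and non-increasing on $(0,t_1]$. We can therefore choose a smooth function $\chi:(0,\infty)\to(0,\infty)$ with
$$\chi'<0,\qquad\chi(t_1)<u(g_1)-C_0,\qquad\chi(t)\ge\mu(t)\quad\text{for } t\le t_1/2.$$
Put $h=\chi\circ\psi$. The function $u-h\circ\pi$ exceeds $C_0$ at $g_1$. It is at most $C_0$ over $\partial B$, and at most $0\le C_0$ where $\psi\le t_1/2$. So it attains its maximum over an interior point $x$ of $B\cap\{\psi>0\}$. On $\ker dh(x)=\ker d\psi(x)$ we have $\Hess h=\chi'(\psi)\Hess\psi$, and this form has negative trace on every $m$-dimensional subspace. This contradicts Proposition~\ref{maximum} and proves \eqref{claim}.

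Fix $g_0\in\pi^{-1}(x_0)$ and a small $\rho<e^{-C_0}$. By \eqref{claim}, for every $g$ over $B\cap\{\psi>0\}$, the series \eqref{taylor} defines an analytic function on $\{\exp(\xi)g:\xi\in\g_0,\ |\xi|<\rho\}$ which agrees with $f$ near $g$. Choose a neighborhood $N$ of $g_0$, much smaller than $\rho$, such that $N\cap\{\phi\circ\pi>0\}$ is connected. Taking $g\in N$, we obtain an analytic function on $N$ which agrees with $f$ on this connected set. Now apply Lemma~\ref{fiber}.
\end{proof}

To pass to an arbitrary closed set, we show that a set of small measure can be touched by a hypersurface satisfying \eqref{convex}. Sets which cannot be touched in this way are essentially the $(m,0)$ sets of White \cite{Wh}. The test functions below are smoothed Riesz kernels, as in the monotonicity formula for minimal submanifolds and in the work of Harvey and Lawson \cite{HL}.

\begin{theorem}\label{main}
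There is a constant $c>0$, depending only on $X$, with the following property. Let $U\subset X$ be open, let $E\subset U$ be relatively closed, and let $f\in\A(U\setminus E)$ with $m=m(f)\ge1$. If $R\le1$, $B(x,R)\subset U$, and
$$\mathcal H^m\big(E\cap B(x,R)\big)<cR^m,$$
then $f$ extends across $x$. In particular, if $\mathcal H^m(E)=0$, then $f$ is the restriction of an element of $\A(U)$.
\end{theorem}

\begin{proof}
We may assume that $U=B(x,R)$. Since $m\le n-2$, we have $\mathcal H^{n-1}(E)=0$. Thus the complement of $E$ in any ball contained in $U$ is dense and connected. The local extensions of $f$ therefore patch together, without changing $I$, and we may assume that $f$ extends across no point of $E$. Suppose that $x\in E$. Below, $C_1,C_2,C_3$ denote positive constants depending only on $X$.

Put $\varrho=R/5$, and let $\Sigma$ be the shell $\varrho\le d(\cdot,x)\le3\varrho$. Fix a smooth function $\beta$ on $[0,\infty)$ with $\beta(t)=t^2+20$ for $t\le1$ and $\beta(t)=t^2$ for $t\ge3$, and put
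$$\phi_0:=\varrho^2\,\beta\big(d(\cdot,x)/\varrho\big).$$
Then $\phi_0(x)=20\varrho^2$, while $\phi_0=16\varrho^2$ on the sphere of radius $4\varrho$ about $x$. Outside $\Sigma$ the Hessian of $\phi_0$ is positive definite. On $\Sigma$ we have $\tr_S\Hess\phi_0\ge-C_1$ for every $m$-plane $S$.

Cover the compact set $E\cap\Sigma$ by finitely many balls $B(y_j,r_j)$, $j\geq1$, with $y_j\in E\cap\Sigma$ and $\sum r_j^m\le C_2c\varrho^m$. Put $d_j=d(\cdot,y_j)$ and
$$a_j(t):=\big(1+t^2/r_j^2\big)^{-m/2},\qquad\phi_j:=\int_\varrho^{d_j}t\,a_j(t)\,dt.$$
The function $\phi_j$ is smooth on $X$, and
$$\Hess\phi_j=a_j(d_j)\Hess\big(\tfrac12d_j^2\big)+d_j\,a_j'(d_j)\,\nabla d_j\otimes\nabla d_j.$$
Since $X$ has non-positive curvature, the eigenvalues of $\Hess(\frac12d_j^2)$ are at least $1$. As $a_j'\le0$, we get, for every $m$-plane $S$,
$$\tr_S\Hess\phi_j\ge m\,a_j(d_j)+d_j\,a_j'(d_j)=m\big(1+d_j^2/r_j^2\big)^{-1-m/2}.$$
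This is positive everywhere, and it is at least $2^{-1-m/2}$ on $B(y_j,r_j)$. Hence, for a suitable $C_3$, the function
$$\phi:=\phi_0+C_3\sum_{j\ge1}\phi_j$$
satisfies $\tr_S\Hess\phi>0$ for all $m$-planes $S$ at all points of $E':=E\cap\overline{B(x,4\varrho)}$.

At $x$ and on the sphere of radius $4\varrho$ we have $\varrho\le d_j\le7\varrho$, and so $0\le\phi_j\le6r_j^m\varrho^{2-m}$. If $6C_2C_3c<4$, then $\phi(x)$ exceeds all values of $\phi$ on this sphere. Both this property and the trace condition on $E'$ persist if we add to $\phi$ a small linear function of the normal coordinates at $x$. In these coordinates, the gradient of $\phi$ maps the Lebesgue null set $E'$ to a null set. We may therefore assume in addition that $d\phi\ne0$ on $E'$.

Let $x_0$ maximize $\phi$ on $E'$. Then $x_0$ lies in the open ball $B(x,4\varrho)$, so that near $x_0$ the set $\{\phi>\phi(x_0)\}$ misses $E$. By Theorem~\ref{lewy}, there are a ball $B$ about $x_0$ and a function $F\in\A(B)$ which agrees with $f$ over a non-empty open subset of $B\setminus E$. Since $B\setminus E$ and $K$ are connected, $F=f$ over all of $B\setminus E$. Thus $f$ extends across $x_0\in E$, which is a contradiction.
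\end{proof}

Combining Theorem~\ref{main} with Proposition~\ref{bounds}, we obtain a statement which does not refer to $M(f)$.

\begin{corollary}\label{rank}
Suppose that $X$ has rank $r\ge2$. If $E$ is relatively closed in an open set $U\subset X$ and $\mathcal H^{2r-2}(E)=0$, then the restriction map $\A(U)\to\A(U\setminus E)$ is bijective.
\end{corollary}

In the critical dimension, there is a constraint on the shape of the singular set.

\begin{corollary}\label{minimal}
In the situation of Theorem~\ref{main}, suppose that $E$ is a $C^2$ submanifold of dimension $m$. Then the mean curvature of $E$ vanishes at every point across which $f$ does not extend.
\end{corollary}

\begin{proof}
Suppose that the mean curvature is non-zero at $x\in E$. Then $E$ has local $C^2$ defining functions $t_1,\dots,t_{n-m}$ with $\tr_{T_xE}\Hess t_1(x)>0$. Put $\phi=t_1+C\sum t_j^2$. At $x$ we have $\Hess\phi=\Hess t_1+2C\sum dt_j\otimes dt_j$. The last sum has non-negative trace on every $m$-plane, and trace zero only on $T_xE$. By compactness of the Grassmannian, \eqref{convex} holds for large $C$. Since $\phi$ vanishes on $E$, and $E$ does not disconnect any ball, Theorem~\ref{lewy} shows that $f$ extends across $x$.
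\end{proof}

\section{Examples}\label{examples}

In this section we compute $m(f)$ for several families of modules and compare it with the singular sets that occur.

\subsection{Products and higher Green functions}
Let $G=\SL_2(\R)^r$ with $r\geq2$, and let $f$ be the lift of the function
$$(\tau_1,\dots,\tau_r)\longmapsto Q_{s-1}\big(\cosh d_\H(\tau_1,\tau_2)\big),\qquad s>1,$$
where $Q_{s-1}$ is the Legendre function of the second kind and $d_\H$ is the usual hyperbolic distance. This is an eigenfunction of each of the $r$ Laplacians. It is singular along $\tau_1=\tau_2$, a set of dimension $2r-2$. Thus $m(f)=2r-2$, and the exponent in Corollary~\ref{rank} cannot be replaced by a larger function of the rank. For $r=2$, averaging over $\SL_2(\mathbb Z)$ gives the Green functions of \cite{GZ}.

\subsection{Holomorphic forms}
Suppose that $X$ is Hermitian, with $\p=\p^+\oplus\p^-$, and that $f$ is annihilated by $\p^-$. Then $\V(f)\subset(\p^-)^\perp=\p^-$. For $Z\in\p^-$, the space $\p^Z$ contains the isotropic space $\p^-$, which has dimension $n/2$. So $m(f)=n-2$ by Lemma~\ref{w}(i) and Proposition~\ref{bounds}. In this case Theorem~\ref{main} is Shiffman's theorem, and meromorphic forms show that it is sharp.

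\subsection{Discrete series}
Suppose that $M(f)$ is the module of a discrete series representation. Then $\V(f)=K_\C\cdot P$, where $P=P^\perp\subset\p$ is the sum of the non-compact root spaces for a suitable positive system, cf.\ \cite{Ya}. The open orbit in $\V(f)$ meets $P$ in a non-empty open set. For $Z$ in this set we have $P\subset[\kk,Z]$, and so $\p^Z\subset P$ is isotropic. By Lemma~\ref{w}(iii),
$$m(f)=2\big(n-\dim\V(f)\big)-2,$$
where $\dim\V(f)$ is the Gelfand--Kirillov dimension of $M(f)$. For the quaternionic discrete series this dimension is $\frac n2+1$, cf.\ \cite{GW}, and so $m(f)=n-4$. Note that these statements have content in rank one as well.

\subsection{Green functions for orthogonal groups}
Let $G=\SO_0(p,q)$ with $2\le p\le q$, and view $X$ as the space of negative definite $q$-planes $z\subset\R^{p,q}$. A vector $x$ with $(x,x)>0$ defines the special cycle $Y_x=\{z:z\perp x\}$, which has dimension $(p-1)q$. Let $x_z$ be the projection of $x$ to $z$, and define $t=t(x,z)\ge0$ by $\sinh^2t=-(x_z,x_z)/(x,x)$. The level sets of $t$ are the orbits of the stabilizer of $x$. On functions of $t$, the eigenvalue equation for the suitably normalized Laplacian reads
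\begin{equation}\label{radial}
\varphi''+\big((q-1)\coth t+(p-1)\tanh t\big)\varphi'=s(s-p-q+2)\,\varphi.
\end{equation}
Its two-dimensional space of solutions is preserved by $Z(\g)$ and so lies in $\A(X\setminus Y_x)$. For $s>p+q$, let $\varphi_s$ be the solution asymptotic to $e^{-st}$ at infinity. It is unbounded as $t\to0$, because the solutions which are bounded there are multiples of a positive increasing function.

Given an integral lattice $\Lambda\subset\R^{p,q}$ and a positive integer $N$ which it represents, put
$$f(g):=\sum_{x\in\Lambda,\ (x,x)=N}\varphi_s\big(t(x,\pi(g))\big).$$
For $q=2$, series of this type are studied in \cite{Br,OT}. The number of terms with $t\le T$ is $O(e^{(p+q)T})$, locally uniformly in $g$, and all terms are left translates of one another. So $f$ is a Maass form on the complement of the locally finite union of the $Y_x$. It is invariant under the stabilizer of $\Lambda$ and singular along each $Y_x$.

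Each term of the series is a function of the vector $g^{-1}x$. In orthonormal complex coordinates, $\g$ acts on such functions by the vector fields $X_{ij}=x_i\partial_j-x_j\partial_i$. For distinct indices these satisfy
$$X_{ij}X_{kl}-X_{ik}X_{jl}+X_{il}X_{jk}=0.$$
Hence $\V(f)$ consists of decomposable bivectors. In $\p=\C^p\otimes\C^q$ these are the tensors $Z=a\otimes b$, and nilpotence forces $(a,a)(b,b)=0$. If $(a,a)\ne0$ and $b\ne0$ is isotropic, then $[\kk,Z]=(a^\perp\otimes b)\oplus(a\otimes b^\perp)$. Therefore
$$\p^Z=(a^\perp\otimes b^\perp)\oplus\C Z,\qquad\p^Z\cap(\p^Z)^\perp=\C^p\otimes b,$$
and $w(\p^Z)=(p-1)q+2$. Interchanging the two factors gives the value $p(q-1)+2$, which is at least as large, and all remaining $Z$ are limits of elements of these two kinds. Thus $m(f)\ge(p-1)q$. Theorem~\ref{main} gives the opposite inequality, and so
$$m(f)=(p-1)q=\dim Y_x.$$
The exponent in Theorem~\ref{main} is therefore attained on irreducible symmetric spaces of every rank $r\geq2$.

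\section{Singularities along symmetric cycles}\label{cycles}

Let $\sigma$ be an involution of $\g_0$ which commutes with the Cartan involution, and let $H$ be the connected subgroup with Lie algebra $\g_0^\sigma$. Its orbit $Y$ through the base point of $X$ is totally geodesic. The normal space at the base point is
$$\mathfrak n_0=\{A\in\p_0:\sigma A=-A\}.$$
We assume that $\dim\mathfrak n_0\ge2$, and denote by $l$ the maximal dimension of an abelian subspace of $\mathfrak n_0$. This is the split rank of $G/H$.

We use the following theorem of Kashiwara and Kawai \cite{KK,Ka}. Consider an elliptic system of linear differential equations with analytic coefficients, and a closed analytic submanifold of codimension at least $2$. If the complexified conormal spaces of the submanifold contain no non-zero characteristic covector, then every solution on its complement extends analytically across it.

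\begin{proposition}\label{split}
If $l\ge2$, then, for every open set $U\subset X$, each element of $\A(U\setminus Y)$ extends to $U$. If $l=1$, then there is an $H$-invariant element of $\A(X\setminus Y)$ which extends across no point of $Y$.
\end{proposition}

\begin{proof}
Let $l\ge2$. By the transitivity of $H$ on $Y$, it suffices to extend $f\in\A(U\setminus Y)$ across the base point. Choose a two-dimensional abelian subspace $\mathfrak a_0\subset\mathfrak n_0$. Near the base point, $Y$ is contained in an analytic submanifold $Y'$ of codimension $2$ whose normal space at that point is $\mathfrak a_0$. The complexification of $\mathfrak a_0$ consists of semisimple elements, and so it meets $\V(f)$ only in $0$. The system of equations $Df=0$, $D\in I$, is elliptic, and in the left invariant frame its characteristic variety lies in $\V(f)$. Hence $\pi^{-1}(Y')$ is non-characteristic near the identity. The theorem just quoted gives an analytic function near the identity which agrees with $f$ off $\pi^{-1}(Y')$, and by continuity also off $\pi^{-1}(Y)$. Now apply Lemma~\ref{fiber}.

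Let $l=1$. Then $H\cap K$ is transitive on the unit sphere of $\mathfrak n_0$, so that the $H$-invariant functions on $X\setminus Y$ are the functions of $t=d(\cdot,Y)$. The harmonic ones are the solutions of $(J\varphi')'=0$, where the volume density $J(t)$ is asymptotic to $t^{\dim\mathfrak n_0-1}$ as $t\to0$. They form a two-dimensional space preserved by $Z(\g)$, and its non-constant elements are unbounded as $t\to0$.
\end{proof}

For example, let $G=\SO_0(p,q)$ with $q\ge2$, and let $Y$ be the set of negative $q$-planes orthogonal to a positive definite subspace of dimension $k$. This is a special cycle of genus $k$, and $l=\min(k,q)$. The cycles in a locally finite union can be removed one at a time. So, for $k\ge2$, every Maass form on the complement of such a union extends to $X$. The Green functions of Section~\ref{examples} thus have no $Z(\g)$-finite analogue for special cycles of higher genus, whatever the weight and the rate of growth along the cycle.

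\end{document}
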